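\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{propos}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}

\begin{document}
\title[The number of rearrangement invariant structures]{Banach spaces with a prescribed number of rearrangement invariant structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rearrangement invariant (r.i.) structure of a Banach space $Z$ is an r.i. function space isomorphic to $Z$, considered up to an equivalent norm. Classical results provide spaces with one r.i. structure on $[0,1]$ and spaces with uncountably many. We show that every intermediate number occurs, which is the function space counterpart of Read's theorem on symmetric bases. For each $N=1,2,\dots,\aleph_0$ we construct a superreflexive space with exactly $N$ r.i. structures on $[0,1]$ and exactly $N$ on $(0,\infty)$. Apart from these structures and $L_2$, no r.i. function space even embeds into it. The examples are $2$-convexifications of Lions--Peetre interpolation spaces whose parameter is built from the Haar bases of the spaces being defined.
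\end{abstract}

\maketitle

\footnotetext[1]{2020 {\it Mathematics Subject Classification}: 46E30, 46B03, 46B70, 46B42.}
\footnotetext[2]{\textit{Key words and phrases}: rearrangement invariant space, uniqueness of structure, Lions--Peetre interpolation spaces, Haar system, disjoint sequence, entropy}

\section{Introduction}

An {\it r.i. structure} of a Banach space $Z$ on $[0,1]$ (resp. on $(0,\infty)$) is a rearrangement invariant function space on that interval which is isomorphic to $Z$. Two structures are identified if they consist of the same functions, and so have equivalent norms. Such structures were studied systematically by Johnson, Maurey, Schechtman and Tzafriri \cite{JMST}. They proved that $L_p$, $1<p<\infty$, has only one r.i. structure on $[0,1]$, and that the same holds for reflexive Orlicz spaces and for r.i. spaces that are $q$-concave for some $q<2$. Further uniqueness theorems are due to Kalton \cite{Kal}. At the other extreme, Pe{\l}czy\'nski's universal space \cite{Pel} has uncountably many r.i. structures on $[0,1]$ (see \cite{JMST} and \cite[2.g]{LT2}). For recent work on the related uniqueness problem for ideals of compact operators, see \cite{GH}.

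Can a space have more than one, but only finitely or countably many, r.i. structures on $[0,1]$? For symmetric bases this is a classical question, which Read \cite{Read} answered in 1981 by constructing a space with exactly two of them. For function spaces on $[0,1]$ it has, to our knowledge, remained open. There is a specific obstacle here. By \cite[\S5]{JMST}, a superreflexive r.i. space with a second structure must contain a disjoint sequence equivalent to its own Haar system. Universal spaces do contain such a sequence, but they also have room for uncountably many structures.

Our starting point is the paper of Astashkin \cite{A19} on disjointly homogeneous spaces. Its main idea is that a Lions--Peetre space $W_E^K$ with lacunary weights has the disjoint sequences of its parameter $E$ and essentially no others. The basis of $E$ is reproduced by disjoint characteristic functions, as in the construction of Davis \cite{Dav} (see also \cite[3.b]{LT1} and \cite[2.g]{LT2}). Conversely, a disjoint sequence can be analysed by passing to the sequences of ${\mathcal K}$-functionals of its terms. We apply this idea with an unknown parameter. In the spirit of the implicit norm of Figiel and Johnson \cite{FJ}, we define $N$ spaces at once, and their common parameter $E$ is assembled from their own Haar bases and nothing else. Each of the spaces then contains a complemented copy of every other one, so they are all isomorphic (Theorem~\ref{iso}).

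The main work is to exclude further structures. Passing from a function to its ${\mathcal K}$-functionals now leads back to the same spaces, so this step has to be iterated indefinitely, and no constant may be lost in it. For this reason we interpolate between $L\log L$ and $L_1$. The ${\mathcal K}$-functional of this couple is a truncated entropy, and a form of the chain rule for entropy replaces it by a linear functional, with errors that are summable over all the iterations. We combine this with the method of \cite{JMST} (see also \cite{Kal}) of comparing the square function of the images of small sets with their maximum. It follows that the only r.i. spaces on $[0,1]$ that embed into our space are the $N$ given ones and $L_2$ (Theorem~\ref{class}). Hence the number of r.i. structures on $[0,1]$ can be any of $1,2,\dots,\aleph_0$ (Theorem~\ref{main}). This completes the list of its possible values for separable spaces (Corollary~\ref{card}).

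The last section deals with the semi-axis, where $L_p$, $1<p\ne2<\infty$, is known to have exactly two r.i. structures \cite{JMST}. We show that our space has exactly $N$ structures there as well (Theorem~\ref{main2}).

\section{Preliminaries}\label{Prel}

\subsection{Banach lattices and rearrangement invariant spaces}
We use real scalars and the terminology of \cite{LT2}, except that r.i. norms need not be normalized. The Lebesgue measure of a set $A$ is $|A|$, and $\int$ denotes the integral over $[0,1]$. We put $d_f(t):=|\{|f|>t\}|$ and write $f^*$ for the non-increasing rearrangement of $|f|$. The fundamental function of an r.i. space $Y$ is $\phi_Y(t):=\|\chi_{[0,t]}\|_Y$. The {\it $2$-convexification} of $Y$ is the r.i. space with the norm $\|f^2\|_Y^{1/2}$; it is $2$-convex. The sign $\asymp$ stands for a two-sided estimate with constants independent of the arguments.

Let $\cD_K$ be the family of dyadic subintervals of $[0,1]$ of length $2^{-K}$, and let $\cD:=\bigcup_{K\ge0}\cD_K$. Linear combinations of the functions $\chi_\Delta$, $\Delta\in\cD$, are called {\it dyadic step functions}. By $h_\Delta$ we denote the $L_2$-normalized Haar function supported on $\Delta$, so that $h_\Delta^2=\chi_\Delta/|\Delta|$.

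We shall use the following facts from \cite{LT2}.

\smallskip
(P1) Conditional expectations have norm one in every r.i. space $Y$ on $[0,1]$ (Theorem~2.a.4). If $s\ge1$ and $d_f\le s\,d_g$, then $\|f\|_Y\le s\|g\|_Y$ (Section~2.b). In particular, $Y$ is isomorphic to $Y\oplus Y$.

\smallskip
(P2) A Banach lattice with a lower $r$-estimate is $q$-concave for all $q>r$ (Theorem~1.f.7). A lattice that is $2$-convex and $q$-concave for some $q<\infty$ is superreflexive (Theorem~1.f.1). Reflexive r.i. spaces are separable. If $Y$ is a separable r.i. space on $[0,1]$, then dyadic step functions are dense in $Y$ and $\phi_Y(0+)=0$.

\smallskip
(P3) In a lattice that is $q$-concave for some $q<\infty$, the average of $\|\sum_l\pm f_l\|$ over all signs is equivalent to $\|(\sum_lf_l^2)^{1/2}\|$, with constants depending only on the lattice (Theorem~1.d.6).

\smallskip
(P4) Let $Y$ be an r.i. space on $[0,1]$ that is $2$-convex and $q$-concave, $q<\infty$. Then its Boyd indices lie in $[2,q]$ (Section~2.b), and the Haar system is an unconditional basis of $Y$ (Theorem~2.c.6).

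\subsection{Interpolation spaces}
For a Banach couple $(A_0,A_1)$ and $\alpha,\beta>0$, the {\it ${\mathcal K}$-functional} is
$$
{\mathcal K}(\alpha,\beta,a):=\inf\{\alpha\|a_0\|_{A_0}+\beta\|a_1\|_{A_1}:\,a=a_0+a_1\}.
$$
If $E$ is a Banach sequence lattice, the {\it Lions--Peetre space} $W_E^K(A_0,A_1,(\alpha_n),(\beta_n))$ is defined by the norm $\|({\mathcal K}(\alpha_n,\beta_n,a))_n\|_E$; see \cite{LP} and \cite[2.g]{LT2}.

Only one couple will be needed. Let $\Phi$ be the set of measurable functions $\varphi\ge0$ on $[0,1]$ with $\int e^\varphi\le2$. We equip $L:=L\log L$ with the norm
$$
\|u\|_L:=\sup_{\varphi\in\Phi}\int|u|\varphi .
$$
Taking a constant $\varphi$, we see that $\|u\|_L\ge\log2\int|u|$. Put $m_n:=4^{n^2}$, so that
\begin{equation}\label{mn}
\sum_{n=1}^\infty\frac{n^2}{m_n}\le\frac13,
\end{equation}
and let
\begin{equation}\label{lam}
\lambda_n(u):=\frac1{m_n}\sup\Big\{\int|u|\varphi:\,\varphi\in\Phi,\ \varphi\le m_n^2\Big\}.
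\end{equation}
By duality, $\lambda_n(u)$ is the value ${\mathcal K}(m_n^{-1},m_n,u)$ for the couple $(L,L_1)$, but the proofs will use only formula \eqref{lam}. Each $\lambda_n$ is an r.i. norm with the Fatou property, and $\lambda_n(u)\le m_n^{-1}\|u\|_L$.

If $\varphi\in\Phi$ has mean $c$ on a set $A$, then Jensen's inequality gives $|A|e^c+1-|A|\le2$. Testing also with multiples of $\chi_A$, we find that
\begin{equation}\label{ind}
\Big\|\frac{\chi_A}{|A|}\Big\|_L=\log\Big(1+\frac1{|A|}\Big),\qquad
\lambda_n\Big(\frac{\chi_A}{|A|}\Big)=\frac1{m_n}\min\Big\{m_n^2,\log\Big(1+\frac1{|A|}\Big)\Big\}.
\end{equation}
Define $t_n$ by $\log(1+1/t_n)=m_n^2$. Then $\sum_nt_n<1$. If $|A|\le t_n$, then $m_n^2\chi_A\in\Phi$, and hence
\begin{equation}\label{ui}
m_n\int_A|u|\le\lambda_n(u)\quad\text{whenever }|A|\le t_n.
\end{equation}

\section{Lattice properties of implicitly defined interpolation spaces}\label{LP}

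From now on $N\in\{1,2,\dots,\aleph_0\}$ is fixed, and $\Gamma:=\{i\in\NN:\,1\le i\le N\}$. We enumerate $\Gamma\times\cD$ as $(j_n,\Delta_n)$, $n=1,2,\dots$, in such a way that for each $j$ the intervals paired with $j$ appear in order of non-increasing length. Then $|\Delta_n|\ge1/n$. Put
$$
\NN_j:=\{n:\,j_n=j\},\qquad g_n:=h_{\Delta_n}^2 .
$$
Note that $\int g_n=1$ and, by \eqref{ind}, $\|g_n\|_L\le n$. For $i,j\in\Gamma$ and a measurable function $u$ define
$$
S_{ij}u:=\sum_{n\in\NN_j}n^{1/i}\lambda_n(u)\,g_n ,
$$
the value $+\infty$ being allowed. By \eqref{mn},
\begin{equation}\label{contr}
\sum_{j\in\Gamma}\|S_{ij}u\|_L\le\frac13\|u\|_L .
\end{equation}

A {\it word} is a sequence $\sigma=(i_0,\dots,i_d)$ of elements of $\Gamma$, where $d\ge0$. Its last letter is denoted by $\ell(\sigma)$, and $\sigma j$ is $\sigma$ followed by the letter $j$. Let $\cT_i$ be the set of words that begin with $i$. We put
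$$
S_{(i)}u:=|u|,\qquad S_{\sigma j}u:=S_{\ell(\sigma)j}(S_\sigma u),\qquad p_\sigma(u):=\int S_\sigma u,
$$
and $p_\cA:=\sum_{\sigma\in\cA}p_\sigma$ for a set $\cA$ of words. Every $S_\sigma$ is positively homogeneous, subadditive and monotone in $|u|$, and it commutes with increasing limits of non-negative functions. Every $p_\sigma(u)$ depends only on $d_u$. Let $V_i$ be the space defined by the norm
$$
\|u\|_{V_i}:=p_{\cT_i}(u).
$$
Iterating \eqref{contr}, we obtain
$$
\int|u|\le\|u\|_{V_i}\le\frac1{\log2}\sum_{d=0}^\infty3^{-d}\|u\|_L\le3\|u\|_L .
$$
Thus $V_i$ is an r.i. space on $[0,1]$ with the Fatou property. The spaces we are after are the $2$-convexifications $X_i$ of the $V_i$:
$$
\|f\|_{X_i}:=\|f^2\|_{V_i}^{1/2},\qquad i\in\Gamma .
$$

Now let $E$ be the sequence lattice with the norm
$$
\|a\|_E:=\sum_{j\in\Gamma}\Big\|\sum_{n\in\NN_j}|a_n|g_n\Big\|_{V_j}.
$$
The preceding estimates give
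\begin{equation}\label{Eest}
\sum_{n=1}^\infty|a_n|\le\|a\|_E\le3\sum_{n=1}^\infty n|a_n|.
\end{equation}
Grouping the words of $\cT_i$ by their second letter, we get
\begin{equation}\label{fix}
\|u\|_{V_i}=\int|u|+\big\|(n^{1/i}\lambda_n(u))_n\big\|_E .
\end{equation}
So, up to an equivalent norm,
$$
V_i=W_E^K\big(L\log L,L_1,(n^{1/i}m_n^{-1}),(n^{1/i}m_n)\big),
$$
while $E$ is itself made of the spaces $V_j$. Formula \eqref{fix} also shows that
\begin{equation}\label{chain}
\lambda_n(u)\le\|u\|_{V_j}\le\|u\|_{V_i}\quad\text{for } i\le j \text{ and all } n.
\end{equation}

The first proposition adapts \cite[Proposition~1]{A19} to this setting. Fix pairwise disjoint sets $A_n\subset[0,1]$ with $|A_n|=t_n$, and put $b_n:=\chi_{A_n}/(m_nt_n)$.

\begin{propos}\label{copy}
For every $i\in\Gamma$ and every finitely supported sequence $a$,
$$
\|a\|_E\le\Big\|\sum_na_nn^{-1/i}b_n\Big\|_{V_i}\le2\|a\|_E .
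$$
\end{propos}
\begin{proof}
By \eqref{ind}, $\lambda_l(b_n)=4^{-|l^2-n^2|}$. This equals $1$ if $n=l$ and is at most $4^{-l-1}$ otherwise. Hence the function $u:=\sum_na_nn^{-1/i}b_n$ satisfies
$$
|a_l|\le l^{1/i}\lambda_l(u)\le|a_l|+l\,4^{-l-1}\sum_n|a_n|,\qquad \int|u|\le\frac14\sum_n|a_n| .
$$
Since $3\sum_{l\ge1}l^24^{-l-1}=5/9$ and $5/9+1/4<1$, the result follows from \eqref{fix} and \eqref{Eest}.
\end{proof}

To go in the opposite direction we linearize the functionals $\lambda_n$. For non-negative $u,v\in L_1$ put
$$
\varphi_{u,n}:=\min\Big\{m_n^2,\log\Big(1+\frac{u}{\int u}\Big)\Big\}\qquad(\varphi_{0,n}:=0),
$$
$$
R_n(v,u):=\frac1{m_n}\sup\Big\{\int v\psi:\,0\le\psi\le m_n^2,\ \int ue^\psi\le3\int u\Big\},
$$
and
$$
\rho_i(v,u):=\big\|(n^{1/i}R_n(v,u))_n\big\|_E .
$$
As functions of $v$, both $R_n$ and $\rho_i$ are monotone, subadditive and positively homogeneous. Part (i) below is a truncated form of the chain rule for entropy. It is essential that the linear term has the same coefficient on both sides. Expressions of the form $\nu\log(c/\nu)$ are taken to be $0$ when $\nu=0$.

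\begin{propos}\label{rule}
Let $u,v\in L_1$ be non-negative, and let $a:=\int u$.

(i) For every $n$,
$$
\frac1{m_n}\int v\varphi_{u,n}\le\lambda_n(v)\le\frac1{m_n}\int v\varphi_{u,n}+R_n(v,u).
$$

(ii) If $v\le u$ and $\nu:=\int v$, then
$$
\rho_i(v,u)\le\nu\log\frac{3a}\nu\le\sqrt{3a\nu}.
$$

(iii) Suppose that $a>0$ and $u=\sum_{l=1}^kU_l$, where $U_l\ge0$ and $a/(2k)\le\int U_l\le2a/k$. Let $F_1,\dots,F_k\ge0$ be numbers, and let $F:=\sum_{l=1}^kF_l\chi_{[(l-1)/k,l/k)}$. Then
$$
\rho_i\Big(\sum_{l=1}^kF_lU_l,\,u\Big)\le6a\|F\|_{V_i}.
$$
\end{propos}
\begin{proof}
(i) The case $a=0$ is obvious, so let $a>0$. The left inequality holds because $\varphi_{u,n}\in\Phi$. For the right one, take $\varphi\in\Phi$ with $\varphi\le m_n^2$ and put $\psi:=(\varphi-\varphi_{u,n})_+$. On the set where $\psi>0$ we have $\varphi_{u,n}<m_n^2$, and so
$$
ue^\psi=\frac{ue^\varphi}{1+u/a}\le ae^\varphi .
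$$
Therefore $\int ue^\psi\le a+2a$. Since $\varphi\le\varphi_{u,n}+\psi$, the inequality follows.

(ii) We may assume that $\nu>0$. For $\psi$ as in the definition of $R_n$, Jensen's inequality gives
$$
\exp\Big(\frac1\nu\int v\psi\Big)\le\frac1\nu\int ve^\psi\le\frac{3a}\nu .
$$
Hence $R_n(v,u)\le m_n^{-1}\nu\log(3a/\nu)$. Now use \eqref{Eest}, \eqref{mn} and the inequality $\log x\le\sqrt x$.

(iii) Let $\psi$ be as above, $\nu_l:=\int U_l$ and $\psi_l:=\nu_l^{-1}\int U_l\psi\in[0,m_n^2]$. By Jensen's inequality $\sum_l\nu_le^{\psi_l}\le3a$. Thus $k^{-1}\sum_le^{\psi_l}\le6$, and
$$
\frac1k\sum_{l=1}^ke^{\psi_l/3}\le6^{1/3}<2 .
$$
So the step function with the values $\psi_l/3$ may be used in \eqref{lam}, and
$$
\int\psi\sum_lF_lU_l=\sum_lF_l\nu_l\psi_l\le\frac{6a}k\sum_lF_l\frac{\psi_l}3\le6a\,m_n\lambda_n(F).
$$
It remains to apply \eqref{fix}.
\end{proof}

We now carry out this linearization along all words. Fix $i\in\Gamma$ and a non-negative function $u\in V_i$, which we call the {\it base point}. For functions $v$ with $0\le v\le cu$ for some constant $c$, define inductively $D_{(i)}v:=v$ and
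$$
D_{\sigma j}v:=\sum_{n\in\NN_j}\frac{n^{1/\ell(\sigma)}}{m_n}\Big(\int(D_\sigma v)\,\varphi_{D_\sigma u,n}\Big)g_n,\qquad\sigma\in\cT_i,\ j\in\Gamma .
$$
Unlike $S_\sigma$, the maps $D_\sigma$ are additive; they are also positively homogeneous. A {\it tree} is a finite set $\cS\subset\cT_i$ that contains all non-empty initial segments of its elements. By $\cS^\circ$ we denote the set of $\sigma\in\cS$ such that $\sigma j\in\cS$ for some $j$.

\begin{propos}\label{lin}
Let $u$ and $v$ be as above. For every $\sigma\in\cT_i$,
\begin{equation}\label{low}
0\le D_\sigma v\le S_\sigma v\quad\text{and}\quad\|D_\sigma v\|_{V_{\ell(\sigma)}}\le\|v\|_{V_i}.
\end{equation}
For every tree $\cS\subset\cT_i$,
\begin{equation}\label{up}
p_\cS(v)\le\sum_{\sigma\in\cS}\int D_\sigma v+\sum_{\sigma\in\cS^\circ}\rho_{\ell(\sigma)}(D_\sigma v,D_\sigma u).
\end{equation}
\end{propos}
\begin{proof}
The first part of \eqref{low} follows by induction from Proposition~\ref{rule}(i). The second part follows from the first, because $\|S_\sigma v\|_{V_{\ell(\sigma)}}$ is the sum of $p_\tau(v)$ over the words $\tau$ that begin with $\sigma$.

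To prove \eqref{up}, put
$$
r_{\sigma j}:=\sum_{n\in\NN_j}n^{1/\ell(\sigma)}R_n(D_\sigma v,D_\sigma u)\,g_n .
$$
By Proposition~\ref{rule}(i), $S_{\ell(\sigma)j}(D_\sigma v)\le D_{\sigma j}v+r_{\sigma j}$. Since the maps $S_{ij}$ are monotone and subadditive, induction on $d$ gives, for $\tau=(i_0,\dots,i_d)$,
$$
S_\tau v\le D_\tau v+\sum_{s=1}^dS_{(i_s,\dots,i_d)}r_{(i_0,\dots,i_s)} .
$$
Integrate this and sum over $\tau\in\cS$. A given function $r_{\sigma j}$ occurs only if $\sigma\in\cS^\circ$. It occurs in terms $p_\omega(r_{\sigma j})$ with distinct words $\omega\in\cT_j$, so its total contribution is at most $\|r_{\sigma j}\|_{V_j}$. By the definition of $E$, the sum of these norms over $j$ is $\rho_{\ell(\sigma)}(D_\sigma v,D_\sigma u)$.
\end{proof}

As a first application, we show that the lattices $X_i$ are close to $L_2$. Part (ii) implies in particular that they are $2$-disjointly homogeneous, that is, every normalized disjoint sequence has a subsequence equivalent to the unit vector basis of $l_2$.

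\begin{propos}\label{conc}
Let $i\in\Gamma$.

(i) The space $X_i$ is $2$-convex and $q$-concave for every $q>2$. In particular, it is superreflexive.

(ii) Every normalized sequence in $X_i$ has a subsequence $\{f_l\}$ such that
$$
\Big\|\Big(\sum_lc_l^2f_l^2\Big)^{1/2}\Big\|_{X_i}\asymp\Big(\sum_lc_l^2\Big)^{1/2}.
$$
\end{propos}
\begin{proof}
Let $u_1,\dots,u_k\in V_i$ be non-negative, and take $u:=\sum_lu_l$ as the base point. Put $\nu_{\sigma,l}:=\int D_\sigma u_l$ and $a_\sigma:=\sum_l\nu_{\sigma,l}$. By \eqref{low}, $\nu_{\sigma,l}\le p_\sigma(u_l)$ and $\sum_\sigma a_\sigma\le\|u\|_{V_i}$. We apply \eqref{up} and Proposition~\ref{rule}(ii) to each $u_l$ and add the results:
\begin{equation}\label{add}
\sum_{l=1}^kp_\cS(u_l)\le\|u\|_{V_i}+\sum_{\sigma\in\cS^\circ}\sum_{l=1}^k\nu_{\sigma,l}\log\frac{3a_\sigma}{\nu_{\sigma,l}} .
\end{equation}

(i) By the concavity of the logarithm, the inner sum on the right is at most $a_\sigma\log(3k)$. As $\cS$ is arbitrary,
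$$
\sum_{l=1}^k\|u_l\|_{V_i}\le(1+\log(3k))\Big\|\sum_{l=1}^ku_l\Big\|_{V_i}.
$$
If finitely many disjoint functions $f_l\in X_i$ are arranged in order of non-increasing norms, this gives
$$
\|f_k\|_{X_i}^2\le\frac{1+\log(3k)}k\Big\|\sum_lf_l\Big\|_{X_i}^2\quad\text{for all }k.
$$
So $X_i$ has a lower $r$-estimate for every $r>2$, and (P2) applies.

(ii) The upper estimate is the triangle inequality in $V_i$. For the lower one, we may assume that $\lim_lp_\sigma(f_l^2)$ exists for each $\sigma\in\cT_i$.

Suppose first that all these limits vanish. After passing to a subsequence, we find pairwise disjoint finite sets $\cA_l\subset\cT_i$ with $p_{\cA_l}(f_l^2)\ge1/2$. Then $\|\sum_lc_l^2f_l^2\|_{V_i}\ge\frac12\sum_lc_l^2$.

Otherwise, let $\tau=(i_0,\dots,i_d)$ be a shortest word with a positive limit, and call this limit $3\delta$. Let $\cS$ consist of the non-empty initial segments of $\tau$, and choose $\varepsilon>0$ with $2d\varepsilon\le\delta$. Passing to a subsequence, we may assume that $p_\tau(f_l^2)\ge2\delta$ and $p_\sigma(f_l^2)\le\varepsilon4^{-l}$ for all $l$ and all $\sigma\in\cS^\circ$. Let $\sum_{l=1}^kc_l^2=1$, and apply \eqref{add} to $u_l:=c_l^2f_l^2$. For $\sigma\in\cS^\circ$ we have $\nu_{\sigma,l}\le\varepsilon4^{-l}$ and $a_\sigma\le\varepsilon$, so the inner sum is at most $\sum_l\sqrt{3a_\sigma\nu_{\sigma,l}}\le2\varepsilon$. Hence
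$$
\Big\|\sum_lc_l^2f_l^2\Big\|_{V_i}\ge2\delta-2d\varepsilon\ge\delta,
$$
as required.
\end{proof}

\section{R.i. subspaces and the number of structures on $[0,1]$}

We first check that the spaces $X_i$ are $N$ structures of one Banach space.

\begin{theorem}\label{iso}
The r.i. spaces $X_i$, $i\in\Gamma$, are pairwise distinct and pairwise isomorphic. They are not isomorphic to a Hilbert space.
\end{theorem}
\begin{proof}
By Proposition~\ref{copy}, $\|b_n\|_{V_i}/\|b_n\|_{V_j}\asymp n^{1/i-1/j}$, so the spaces are distinct. Suppose that $X_i$ were isomorphic to a Hilbert space. The parallelogram law for the functions $\chi_I$, $I\in\cD_K$, would give $\phi_{X_i}(2^{-K})^2\asymp2^{-K}$, and hence $\|\chi_A\|_{V_i}\asymp|A|$. This is impossible, since $\|b_n\|_{V_i}\ge1$ and $\int b_n=1/m_n$.

Fix $i,j\in\Gamma$. By Propositions~\ref{copy} and~\ref{conc}(i), together with (P3) and (P4),
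$$
\Big\|\sum_{n\in\NN_j}c_n(n^{-1/i}b_n)^{1/2}\Big\|_{X_i}\asymp
\Big\|\Big(\sum_{n\in\NN_j}c_n^2h_{\Delta_n}^2\Big)^{1/2}\Big\|_{X_j}\asymp
\Big\|\sum_{n\in\NN_j}c_nh_{\Delta_n}\Big\|_{X_j}.
$$
Thus the closed span of $\{\chi_{A_n}\}_{n\in\NN_j}$ in $X_i$, which is complemented by (P1), is isomorphic to the subspace of mean zero functions in $X_j$. The latter contains a complemented copy of $X_j$, formed by the functions with $f(1-t)=-f(t)$. So $X_i\simeq X_j\oplus Z$ for some $Z$. Pe{\l}czy\'nski's decomposition argument now gives
$$
X_i\simeq X_j\oplus X_j\oplus Z\simeq X_j\oplus X_i .
$$
By symmetry the right-hand side is also isomorphic to $X_j$.
\end{proof}

Let now $Y$ be an r.i. space on $[0,1]$, normalized by $\phi_Y(1)=1$, and let $T:\,Y\to X_1$ be an isomorphic embedding. Then $Y$ is reflexive, and therefore separable. For $F\ge0$ we write
$$
[F]:=\|\sqrt F\|_Y^2 .
$$
For $I\in\cD$ and $K\ge1$, let $\cU_K(I)$ be the set of all functions $\sum_J(T\chi_J)^2$, where $J$ runs over a finite partition of $I$ into dyadic intervals of length at most $2^{-K}$. Changing the signs of disjoint summands does not affect the norm of $Y$. Hence, by (P3), there is a constant $C\ge1$ such that
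\begin{equation}\label{emb}
C^{-1}\Big[\sum_{I\in\cD_K}F_I\chi_I\Big]\le\Big\|\sum_{I\in\cD_K}F_Iu_I\Big\|_{V_1}\le C\Big[\sum_{I\in\cD_K}F_I\chi_I\Big]
\end{equation}
for all $K$, all $u_I\in\cU_K(I)$ and all numbers $F_I\ge0$.

The next proposition shows that, for a suitable choice of the $u_I$, the words outside a fixed tree contribute almost linearly to this norm.

\begin{propos}\label{tail}
For every $0<\varepsilon<1$ there is a tree $\cS\subset\cT_1$ with the following property. For all large $K$ there are $u_I\in\cU_K(I)$ and numbers $\omega_I\ge0$, $I\in\cD_K$, such that $\sum_I\omega_I\le C+2$ and
$$
p_{\cT_1\setminus\cS}\Big(\sum_IF_Iu_I\Big)\le\sum_I\omega_IF_I+2\varepsilon\max_IF_I
$$
for all numbers $F_I\ge0$.
\end{propos}
\begin{proof}
Choose trees $\cS_1\subset\cS_2\subset\dots$ whose union is $\cT_1$, and put
$$
\theta_K(I):=\sup\{p_{\cT_1\setminus\cS_K}(u):\,u\in\cU_K(I)\}.
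$$
These numbers are finite by \eqref{emb} and do not increase with $K$. Let $\theta(I)$ be their limit. If $K'\ge K$, every element of $\cU_{K'}([0,1])$ is a sum of elements of $\cU_{K'}(I)$, $I\in\cD_K$. Therefore
\begin{equation}\label{sub}
\theta([0,1])\le\sum_{I\in\cD_K}\theta(I).
\end{equation}
Take $K_0$ with $\theta_{K_0}([0,1])\le\theta([0,1])+\varepsilon$, and set $\cS:=\cS_{K_0}$.

Let $K\ge K_0$ and $\omega_I:=\theta(I)+\varepsilon2^{-K}$. Choose $K_1\ge K$ so that $\theta_{K_1}(I)\le\omega_I$ for all $I\in\cD_K$. We select, for one interval after another, functions $u_I\in\cU_{K_1}(I)$ and pairwise disjoint finite sets $\cA_I\subset\cT_1\setminus\cS_{K_1}$ with
$$
p_{\cA_I}(u_I)\ge\theta(I)-\varepsilon2^{-K}.
$$
To make a step, take $K'\ge K_1$ such that $\cS_{K'}$ contains the sets already selected, and use the inequality $\theta_{K'}(I)\ge\theta(I)$.

The function $u:=\sum_Iu_I$ belongs to $\cU_{K_0}([0,1])$. By \eqref{emb} and \eqref{sub},
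$$
C\ge p_{\cT_1\setminus\cS_{K_1}}(u)\ge\sum_I\theta(I)-\varepsilon\ge\theta([0,1])-\varepsilon .
$$
This shows that $\sum_I\omega_I\le C+2$. By the choice of $K_0$, it also shows that $p_{\cS_{K_1}\setminus\cS}(u)\le2\varepsilon$. For $v:=\sum_IF_Iu_I$, monotonicity and subadditivity now give
$$
p_{\cS_{K_1}\setminus\cS}(v)\le2\varepsilon\max_IF_I,\qquad
p_{\cT_1\setminus\cS_{K_1}}(v)\le\sum_IF_I\theta_{K_1}(I)\le\sum_I\omega_IF_I .
$$
Adding these inequalities finishes the proof.
\end{proof}

\begin{theorem}\label{class}
If an r.i. space $Y$ on $[0,1]$ is isomorphic to a subspace of $X_1$, then, up to an equivalent norm, either $Y=L_2[0,1]$ or $Y=X_i$ for some $i\in\Gamma$.
\end{theorem}
\begin{proof}
We keep the notation introduced above. Throughout the proof, $F$ denotes a non-negative dyadic step function. Let $\Gamma_Y$ be the set of $j\in\Gamma$ for which there is a constant $c$ such that $\|F\|_{V_j}\le c[F]$ for all $F$. Put $V:=V_{\min\Gamma_Y}$ if $\Gamma_Y\ne\varnothing$, and $V:=L_1$ otherwise. By \eqref{fix} and \eqref{chain},
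\begin{equation}\label{V}
\int F\le\|F\|_V,\qquad\|F\|_{V_j}\le\|F\|_V\quad(j\in\Gamma_Y).
\end{equation}
Since dyadic step functions are dense in $Y$, in $L_2$ and in each $X_i$, it suffices to prove that $[F]\asymp\|F\|_V$.

Averaging \eqref{emb} over all permutations of the values of $F$, we get
$$
C^{-1}\int F\le\Big\|\Big(\int F\Big)\sum_Iu_I\Big\|_{V_1}\le C[F].
$$
So in both cases $\|F\|_V\le c[F]$ for some $c$, and only the reverse estimate is in question.

Fix $0<\varepsilon<1$ and take the tree $\cS$ from Proposition~\ref{tail}. For each large $K$ take the corresponding $u_I$ and $\omega_I$, $I\in\cD_K$, and form the maps $D_\sigma$ with the base point $u:=\sum_Iu_I$. For $\sigma\in\cS$ put
$$
u_{\sigma,I}:=D_\sigma u_I,\quad u_\sigma:=D_\sigma u=\sum_Iu_{\sigma,I},\quad w_\sigma:=\max_Iu_{\sigma,I},\quad a_\sigma:=\int u_\sigma .
$$
All these objects depend on $K$, but $\cS$ does not. By \eqref{low} and \eqref{emb},
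\begin{equation}\label{small}
\sum_{\sigma\in\cS}a_\sigma\le C,\qquad\|w_\sigma\|_{V_{\ell(\sigma)}}\le C,\qquad
\max_I\int u_{\sigma,I}\le C\phi_Y(2^{-K})^2\to0 .
\end{equation}
From now on $K$ tends to infinity along a subsequence for which $\int w_\sigma$ converges for each $\sigma\in\cS$. We call $\sigma$ {\it diffuse} if the limit is zero, and {\it concentrated} otherwise.

Let $F=\sum_{l=1}^kF_l\chi_{[(l-1)/k,l/k)}$, where $k$ is a power of $2$. We distribute the values of $F$ at random over the intervals of $\cD_K$. Let $\xi_I$, $I\in\cD_K$, be independent random variables, uniformly distributed on $\{1,\dots,k\}$, and put
$$
v:=\sum_IF_{\xi_I}u_I .
$$
Estimating the variance, we have for all numbers $c_I\ge0$ and each $l$
\begin{equation}\label{lln}
\EE\Big|\sum_{I:\,\xi_I=l}c_I-\frac1k\sum_Ic_I\Big|\le\Big(\max_Ic_I\cdot\sum_Ic_I\Big)^{1/2}.
\end{equation}
In particular, with probability tending to $1$, each of the sets $\bigcup_{\xi_I=l}I$ has measure between $1/(2k)$ and $2/k$. In that event (P1) and \eqref{emb} give
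\begin{equation}\label{vF}
(4C)^{-1}[F]\le\|v\|_{V_1}\le4C[F].
\end{equation}

\smallskip
{\it Step 1. If $\sigma$ is concentrated, then $j:=\ell(\sigma)$ belongs to $\Gamma_Y$.}

Choose $\delta>0$ such that $\int w_\sigma\ge2\delta$ for large $K$, and then choose $n$ with $C/m_n<\delta$. Neither choice depends on $F$. The set $B:=\{w_\sigma>\delta\}$ satisfies $\int_Bw_\sigma\ge\delta$. On the other hand, $\lambda_n(w_\sigma)\le C$ by \eqref{chain} and \eqref{small}. So \eqref{ui} forces $|B|>t_n$.

Split $B$ into disjoint sets $B_I$, $I\in\cD_K$, such that $u_{\sigma,I}>\delta$ on $B_I$. By \eqref{small}, $\max_I|B_I|\to0$. Apply \eqref{lln} with $c_I=|B_I|$. For large $K$ we obtain a choice of the $\xi_I$ for which \eqref{vF} holds and
$$
\sum_{I:\,\xi_I=l}|B_I|\ge\frac{t_n}{2k},\qquad l=1,\dots,k.
$$
The function $G:=\sum_IF_{\xi_I}\chi_{B_I}$ then satisfies $d_F\le(2/t_n)d_G$ and $\delta G\le D_\sigma v$. By (P1), \eqref{low} and \eqref{vF},
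$$
\|F\|_{V_j}\le\frac2{\delta t_n}\|D_\sigma v\|_{V_j}\le\frac2{\delta t_n}\|v\|_{V_1}\le\frac{8C}{\delta t_n}[F].
$$
As $F$ is arbitrary, $j\in\Gamma_Y$.

\smallskip
{\it Step 2. The upper estimate for $[F]$.}

Put $U_{\sigma,l}:=\sum_{I:\,\xi_I=l}u_{\sigma,I}$, so that $D_\sigma v=\sum_lF_lU_{\sigma,l}$, and let
$$
\eta:=\sum_{\sigma\in\cS}\sum_{l=1}^k\Big|\int U_{\sigma,l}-\frac{a_\sigma}k\Big|
+\sum_{\sigma\ \rm diffuse}\ \sum_{l=1}^k\int\Big|U_{\sigma,l}-\frac{u_\sigma}k\Big| .
$$
We claim that $\EE\eta\to0$. For the first sum this follows from \eqref{lln} and \eqref{small}. For the second, we apply \eqref{lln} pointwise and obtain
$$
\EE\int\Big|U_{\sigma,l}-\frac{u_\sigma}k\Big|\le\int(w_\sigma u_\sigma)^{1/2}\le\Big(C\int w_\sigma\Big)^{1/2}\to0 .
$$
Also, $\EE\sum_I\omega_IF_{\xi_I}\le(C+2)\int F$. By Markov's inequality, for each large $K$ we can fix the $\xi_I$ so that \eqref{vF} holds, $\eta\le4\EE\eta$, and $\sum_I\omega_IF_{\xi_I}\le2(C+2)\int F$. Then $\eta\to0$, and Proposition~\ref{tail} gives
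\begin{equation}\label{outside}
p_{\cT_1\setminus\cS}(v)\le2(C+2)\|F\|_V+2\varepsilon\|F\|_\infty .
\end{equation}

We estimate $p_\cS(v)$ by means of \eqref{up}. For every $\sigma\in\cS$,
$$
\int D_\sigma v\le a_\sigma\int F+\eta\|F\|_\infty .
$$
If $\sigma$ is concentrated, then $a_\sigma\ge\int w_\sigma$ stays away from zero, so Proposition~\ref{rule}(iii) applies for large $K$. Together with Step~1 and \eqref{V}, it yields
$$
\rho_{\ell(\sigma)}(D_\sigma v,u_\sigma)\le6a_\sigma\|F\|_{V_{\ell(\sigma)}}\le6a_\sigma\|F\|_V .
$$
If $\sigma$ is diffuse, put $r:=\sum_l(U_{\sigma,l}-u_\sigma/k)_+$. Then $r\le u_\sigma$, $\int r\le\eta$, and
$$
D_\sigma v\le\Big(\int F\Big)u_\sigma+\|F\|_\infty r .
$$
Applying Proposition~\ref{rule}(ii) to $u_\sigma$ and to $r$, we get
$$
\rho_{\ell(\sigma)}(D_\sigma v,u_\sigma)\le a_\sigma\log3\int F+\|F\|_\infty\sqrt{3C\eta}.
$$
Since $\cS$ is a fixed finite set and $\sum_\sigma a_\sigma\le C$, these estimates give
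$$
p_\cS(v)\le7C\|F\|_V+o(1)\quad\text{as }K\to\infty .
$$
Adding \eqref{outside} and using \eqref{vF}, we conclude that
$$
[F]\le4C\big((9C+4)\|F\|_V+2\varepsilon\|F\|_\infty\big).
$$
Neither $C$ nor $V$ depends on $\varepsilon$. Letting $\varepsilon\to0$ completes the proof.
\end{proof}

We can now answer the question discussed in the Introduction.

\begin{theorem}\label{main}
For every $N\in\{1,2,\dots,\aleph_0\}$ there is a superreflexive Banach space with exactly $N$ r.i. structures on $[0,1]$. All of them are $2$-convex and $q$-concave for every $q>2$.
\end{theorem}
\begin{proof}
By Theorem~\ref{iso}, the spaces $X_i$, $i\in\Gamma$, are $N$ distinct structures of $X_1$, and $L_2$ is not a structure of $X_1$. By Theorem~\ref{class} there are no others. The remaining assertions are contained in Proposition~\ref{conc}(i).
\end{proof}

\begin{corollary}\label{card}
A non-zero cardinal is the number of r.i. structures on $[0,1]$ of some separable Banach space if and only if it is finite, $\aleph_0$ or $2^{\aleph_0}$.
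\end{corollary}
\begin{proof}
Let $Z\ne\{0\}$ be separable. A linear map $Q$ from the dyadic step functions into $Z$ is determined by the point $(Q\chi_J)_{J\in\cD}$ of the Polish space $Z^\cD$. Consider the maps $Q$ such that:
\begin{itemize}
\item the range of $Q$ is dense;
\item $\|Q\chi_J\|\to0$ as $|J|\to0$;
\item for some $c$, $\|Qg\|\le c\|Qf\|$ whenever $d_g=d_f$.
\end{itemize}
It is enough to test rational-valued functions, so these maps form a Borel set. For such a $Q$, the completion of the dyadic step functions in the norm $\sup\{\|Qg\|:\,d_g=d_f\}$ is an r.i. structure of $Z$, and by (P2) every structure arises in this way. Two maps $Q$ and $Q'$ give the same structure if and only if $\|Qf\|\asymp\|Q'f\|$, which is a Borel equivalence relation.

By Silver's theorem \cite{Sil}, a Borel equivalence relation has either at most $\aleph_0$ or exactly $2^{\aleph_0}$ classes. So no other cardinals are possible. The countable ones occur by Theorem~\ref{main}. The universal space mentioned in the Introduction has uncountably many structures, and hence $2^{\aleph_0}$ of them.
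\end{proof}

\section{The number of structures on $(0,\infty)$}

For an r.i. space $X$ on $[0,1]$, let $\widetilde X$ be the space of measurable functions on $(0,\infty)$ for which
$$
\|f^*\chi_{[0,1]}\|_X+\|f^*\chi_{(1,\infty)}\|_{L_2}<\infty .
$$
This expression is equivalent to an r.i. norm. If the Boyd indices of $X$ lie in $(1,\infty)$, then $\widetilde X$ is isomorphic to $X$ (see \cite{JMST} or \cite[Theorem~2.f.1]{LT2}). Clearly, $\widetilde{L_2}=L_2(0,\infty)$.

\begin{theorem}\label{main2}
If an r.i. space $Y$ on $(0,\infty)$ is isomorphic to a subspace of $X_1$, then either $Y=L_2(0,\infty)$ or $Y=\widetilde X_i$ for some $i\in\Gamma$. Consequently, $X_1$ has exactly $N$ r.i. structures on $(0,\infty)$.
\end{theorem}
\begin{proof}
The functions of $Y$ supported in $[0,1]$ form an r.i. space $Y_0$ on $[0,1]$. By Theorem~\ref{class}, $Y_0$ is $L_2$ or one of the $X_i$.

By Proposition~\ref{conc}(ii) and (P3), every seminormalized unconditional basic sequence in $X_1$ has a subsequence equivalent to the unit vector basis of $l_2$. The sequence $\{\chi_{[l,l+1)}\}_{l\ge1}$ is symmetric in $Y$, so it is itself equivalent to that basis. For $f=f^*$ we have
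$$
\sum_{l\ge1}f(l+1)\chi_{[l,l+1)}\le f\chi_{[1,\infty)}\le\sum_{l\ge1}f(l)\chi_{[l,l+1)}
$$
and $f(1)\phi_Y(1)\le\|f\chi_{[0,1]}\|_Y$. It follows that
$$
\|f\|_Y\asymp\|f\chi_{[0,1]}\|_{Y_0}+\|f\chi_{(1,\infty)}\|_{L_2},
$$
that is, $Y=\widetilde Y_0$.

By (P4) and Theorem~\ref{iso}, each $\widetilde X_i$ is isomorphic to $X_1$, while $L_2(0,\infty)$ is not. The spaces $\widetilde X_i$ are distinct because their restrictions to $[0,1]$ are distinct.
\end{proof}

For a reflexive space $Z$, passing to the K\"othe dual is a bijection between the r.i. structures of $Z$ and those of $Z^*$. So Theorems~\ref{main} and~\ref{main2} have the following consequence.

\begin{corollary}
For every $N\in\{1,2,\dots,\aleph_0\}$ there is an r.i. space on $[0,1]$, $2$-concave and $p$-convex for every $p<2$, which has exactly $N$ r.i. structures on each of the intervals $[0,1]$ and $(0,\infty)$.
\end{corollary}

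\begin{remark}
The proof of Theorem~\ref{main2} shows that every symmetric basic sequence in $X_1$ spans $l_2$. Thus, unlike Read's space and the universal space, $X_1$ has no symmetric basis.
\end{remark}

\begin{remark}
For $N=1$ we obtain a non-Hilbertian r.i. space with a unique r.i. structure, although its Haar functions $h_\Delta$ are equivalent to a complemented disjoint sequence in it. So the sufficient condition for uniqueness from \cite[\S5]{JMST} is not necessary, even when $L_2$ is excluded.
\end{remark}

\end{document}
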